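\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EMD}{\mathsf{EMD}}
\newcommand{\Inst}{\mathsf{Inst}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dens}{\mathsf{dens}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Optimal Sensitivity Lower Bounds via Expander Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
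\maketitle

\begin{abstract}
The sensitivity of an algorithm is the distance its output moves when one element of the input is deleted. Yoshida and Zhang proved that, for some small constant $\eps>0$, a $(1-\eps)$-approximation of satisfiable Max E3LIN2 needs sensitivity $\Omega(n)$. We determine the exact threshold: for \emph{every} $\eps>0$, a $(1/2+\eps)$-approximation already needs sensitivity $\Omega(n)$. A random assignment has ratio $1/2$ and sensitivity zero, and no algorithm has sensitivity above $n$, so both the ratio and the order of growth are optimal. The bound holds for average sensitivity, on bounded-degree instances, over every finite abelian group and for every arity at least three. It also gives the optimal threshold $7/8$ for Max E3SAT.

The main step is a linear sensitivity lower bound for Label Cover with arbitrarily small constant soundness, where only a bound of $n^{\Omega(1)}$ was known. The proof applies one round of graph powering to a random Tanner code and does not use local testability.

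We give two further applications. The optimal sensitivity of an $n^{-\eps}$-approximation of the maximum clique is $n^{1-3\eps\pm o(1)}$, for every $\eps\in(0,1)$. A $(1-1/e+\eps)$-approximation of maximum $k$-coverage needs sensitivity $\Omega(k)$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The \emph{sensitivity} of a randomized algorithm is the largest earth mover's distance, with respect to the Hamming metric, between its outputs on an instance and on the same instance with one element deleted. The \emph{average sensitivity}~\cite{VY} is the mean of this distance over the deleted element. Both make sense for algorithms with unlimited running time, so lower bounds on them are unconditional.

Fleming and Yoshida~\cite{FY} gave the first polynomial lower bounds for approximation algorithms, of the form $n^{\Omega(1)}$ for ratios close to $1$. Yoshida and Zhang~\cite{YZ} used locally testable codes (LTCs) to reach $\Omega(n)$ for satisfiable Max E3LIN2, at a ratio $1-\eps$ determined by the code. Wang and Yoshida~\cite{WY} extended this to the average sensitivity of every Boolean constraint satisfaction problem (CSP) of unbounded width, again for some ratio $1-\eps$. In another direction, Fleming, Hopkins and Yoshida~\cite{FHY} treated Label Cover with small soundness and obtained a bound of $n^{\Omega(1)}$. These results leave three gaps:
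\begin{itemize}
\item For Max E3LIN2 the linear bounds cover only ratios near $1$, although the trivial algorithm achieves just $1/2$.
\item For Label Cover with small soundness, the usual source of tight inapproximability results, the known bounds are polynomial and not linear.
\item For $n^{-\eps}$-approximations of the maximum clique, the lower bound in~\cite{YZ} is $n^{1-c\eps}$ with an unspecified constant $c$, and the upper bound given there is $n^{1-\eps}$.
\end{itemize}
We close the first and third gaps, and the second for every constant soundness.

\subsection{Our Contributions}

\paragraph{Optimal Sensitivity Lower Bounds for CSPs.}
Let $G$ be a nontrivial finite abelian group. An instance of Max E$q$LIN$(G)$ consists of equations $x_{i_1}+\dots+x_{i_q}=g$ over $G$, each on $q$ distinct variables. Max E3LIN2 is the case $q=3$, $G=\Z_2$. We call an algorithm \emph{$\rho$-approximate on satisfiable instances} if, on each of them, it satisfies at least a $\rho$ fraction of the constraints in expectation. Sensitivity for CSPs refers to deleting one constraint.

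\begin{theorem}\label{thm:main}
For every nontrivial finite abelian group $G$, every $q\ge3$ and every $\eps>0$, there is $c>0$ such that the following holds for all sufficiently large $n$. Every algorithm for Max E$q$LIN$(G)$ that is $(1/|G|+\eps)$-approximate on satisfiable instances has average sensitivity at least $cn$ on some satisfiable instance with $n$ variables, in which each variable occurs at most $1/c$ times.
\end{theorem}

A uniformly random assignment has ratio $1/|G|$ and sensitivity $0$. So the least possible sensitivity is $0$ up to ratio $1/|G|$ and $\Theta(n)$ at every larger constant ratio. This is the counterpart for sensitivity of H\aa stad's theorem~\cite{Has}. Here it holds even on satisfiable systems, which Gaussian elimination solves exactly. The threshold for satisfiability follows.

\begin{corollary}\label{cor:sat}
For every $q\ge3$ and $\eps>0$, every algorithm for Max E$q$SAT that is $(1-2^{-q}+\eps)$-approximate on satisfiable instances has average sensitivity $\Omega(n)$ on some satisfiable bounded-occurrence formula with $n$ variables.
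\end{corollary}

Both statements come from a family of Label Cover instances of linear size.

\begin{theorem}\label{thm:lc-intro}
For every $\delta>0$, every algorithm for Label Cover that is $\delta$-approximate on satisfiable instances has average sensitivity $\Omega(n)$ on some satisfiable instance with $n$ vertices on each side. The degrees and the alphabet size of this instance depend only on $\delta$.
\end{theorem}

For constant $\delta$ this raises the exponent in~\cite{FHY} to its optimal value $1$. The bound of~\cite{FHY} also covers inverse-polylogarithmic $\delta$, which ours does not.

\paragraph{Sensitivity Bounds for Other Combinatorial Problems.}
For the maximum clique problem the output must be a clique, and sensitivity refers to deleting one edge. We determine the exponent exactly.

\begin{theorem}\label{thm:clique}
Fix $\eps\in(0,1)$ and consider graphs with $n$ vertices.
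\begin{enumerate}
\item Some algorithm outputs a clique of size at least $n^{-\eps}\OPT$ with probability at least $1-1/n$ and has sensitivity $O(n^{1-3\eps}\log^3n)$.
\item Every algorithm that outputs a clique of size at least $n^{-\eps}\OPT$ with probability at least $1/2$ has sensitivity at least $n^{1-3\eps-o(1)}$.
\end{enumerate}
\end{theorem}

In the maximum $k$-coverage problem we choose $k$ sets from an indexed family so as to cover as many elements as possible, and sensitivity refers to deleting one element. The $\Omega(k)$ bound of~\cite{YZ} concerns ratio $1-\eps$ with $k<1/(2\eps)$. We show that $\Omega(k)$ holds for all large $k$ at every ratio above Feige's threshold~\cite{Fei}.

\begin{theorem}\label{thm:coverage}
For every $\eps>0$ and all sufficiently large $k$, every algorithm for maximum $k$-coverage with expected ratio $1-1/e+\eps$ has sensitivity $\Omega(k)$ on some instance whose universe can be covered by $k$ sets.
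\end{theorem}

\subsection{Proof Overview}

As in~\cite{YZ}, the hard instances are indexed by messages, and changing one symbol of the message changes $O(1)$ constraints. We show that a good algorithm moves by $\Omega(n)$, on average, between neighboring messages. When an algorithm satisfies only a $1/2+\eps$ fraction of the constraints there is no nearby codeword to decode to, so we decode to short lists.

\paragraph{Consistent lists are rigid.}
Put a variable over a large alphabet on each edge of an expander, and a random linear system $H_vx=b_v$ at each vertex $v$. We take slightly fewer equations than variables, so that every message $b=(b_v)$ has a solution. A \emph{list assignment} gives each vertex a short list of local solutions. It is \emph{consistent} on an edge if the lists at the two endpoints propose the same set of values for that edge.

The system is almost square, and a first-moment count shows that a nearly consistent list assignment has no slack. At almost every vertex, any local solution whose values are mostly spanned by the values listed nearby is itself spanned by the list. By expansion, a second list assignment that is close to the first cannot propose anything new, except near a small exceptional set of vertices. Now resample $b_w$ at a random vertex $w$. If the lists barely moved, the old lists would predict the fresh symbol $b_w$, which is impossible.

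\paragraph{Graph powering produces consistent lists.}
We apply Dinur's powering~\cite{Din} once. A left label is a solution on a ball, and it is compared with the right label at the end of a $t$-step random walk. Powering does not in general reduce soundness below $1/2$~\cite{Bog}. We show that any labeling of value $\delta$ nevertheless yields a nearly consistent list assignment, with lists of size $O(1/\delta^2)$ regardless of the alphabet. To see this, consider the collision probability of the opinions that vertices $j$ steps away hold about the ball of radius $j$. It decreases with $j$ and stays above $\delta^2$, so it is almost constant in most steps. In such a step, adjacent vertices have almost the same popular opinions. Since the first part of the proof handles lists, this is enough.

\paragraph{From Label Cover to linear equations.}
The resulting constraints are affine, so labels can be encoded by the Hadamard code and checked by three-variable equations with perfect completeness. The usual Fourier decoding reads one table at a time and therefore preserves stability. Every step increases the size by only a constant factor.

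\subsection{Related Work and Discussion}

\paragraph{Techniques from Earlier Work.}
Our base system is a Tanner code~\cite{Tan}, and our use of expansion follows Sipser and Spielman~\cite{SS}. The first-moment count is in the spirit of subspace designs~\cite{GX}. Collision probability as a measure of value appears in the analysis of parallel repetition by Dinur and Steurer~\cite{DS}. Random thresholds are used for stable decoding in~\cite{FHY}, and the random deletion that yields average sensitivity is used in~\cite{WY}. The inner tests are standard: they come from H\aa stad~\cite{Has}, Khot~\cite{Kho}, Samorodnitsky and Trevisan~\cite{ST}, and H\aa stad and Wigderson~\cite{HW}. The new ingredients are the rigidity of list assignments and its combination with powering.

\paragraph{Low Soundness at Linear Size.}
Linear-size direct product testers with small soundness are built from high-dimensional expanders~\cite{BLM,DDL}, and they lead to quasi-linear PCPs~\cite{BMV}. An ordinary expander suffices here because we never assemble the lists into a global assignment. We do not obtain a new PCP.

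\paragraph{Overlap Gap Property.}
Our rigidity lemma resembles the overlap gap property~\cite{Gam}, in that it rules out gradual movement between near-solutions. An interpolation argument along a path of $\Theta(n)$ instances shows only that a large jump occurs somewhere, and a randomized algorithm may choose where. Our argument shows that a jump occurs at a typical step with constant probability.

\paragraph{Open Problems.}
Unlike those of~\cite{YZ}, our instances are obtained by the probabilistic method. The constant $c$ that our proof gives in Theorem~\ref{thm:main} decays at least doubly exponentially in $1/\eps$, and we do not know the true dependence. We also do not know whether linear sensitivity is needed to beat a random assignment for every predicate covered by Chan's theorem~\cite{Cha}.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the base-$2$ logarithm and $\dH$ for the unnormalized Hamming distance. Sets are identified with their indicator vectors. Norms of probability distributions are taken with respect to counting measure. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on fixed parameters such as $G$, $q$, $\eps$ and $\delta$, but never on the size of the instance.

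\subsection{Sensitivity}

For finitely supported distributions $\mu,\nu$ on strings, $\EMD(\mu,\nu)$ is the minimum of $\E\dH(y,y')$ over all couplings $(y,y')$ of $\mu$ and $\nu$. It satisfies the triangle inequality and is jointly convex. An algorithm $\mathcal A$ is any map from instances to distributions on outputs. Its sensitivity at $I$ is the maximum of $\EMD(\mathcal A(I),\mathcal A(I-i))$ over the elements $i$ of $I$, and its average sensitivity at $I$ is the mean.

Let $V$ be a set of size $N$. A \emph{message} is a vector $b\in\mathcal B=(\Z_m^s)^V$, and two messages are \emph{neighbors} if they differ in at most one symbol $b_w$. Throughout, $(b,w,b')$ denotes the following random triple: $b\in\mathcal B$ and $w\in V$ are uniform and independent, and $b'$ is obtained from $b$ by resampling $b_w$ uniformly. The triple $(b',w,b)$ has the same law. The \emph{instability} of a family of distributions $\mu=(\mu_b)_{b\in\mathcal B}$ is
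\[
\Inst(\mu)=\E_{b,w,b'}\EMD(\mu_b,\mu_{b'}).
\]
Suppose that $\nu_b$ is the image of $\mu_b$ under a map $\phi_b$, which may use shared randomness. If, for all neighbors $b,b'$ and every outcome of that randomness, $\dH(\phi_b(y),\phi_{b'}(y'))\le C(\dH(y,y')+1)$, then pushing forward an optimal coupling gives
\begin{equation}\label{eq:transfer}
\Inst(\nu)\le C(\Inst(\mu)+1).
\end{equation}

\subsection{Expanders}

Given $m\ge2$, put $\tau=1/(16\log m)$ and fix an even integer $D\ge144/\tau^2$. For every sufficiently large $N$ there is a simple $D$-regular graph on $N$ vertices whose nontrivial eigenvalues have absolute value at most $2\sqrt{D-1}+1$~\cite{Alo}. This bound is at most $\tau D/4$. Fix such a graph $\Gamma=(V,E)$. We write $E(v)$ for the set of edges at $v$, $B(v,j)$ for the ball of radius $j$ around $v$, and $E(v,j)$ for the set of edges with an endpoint in $B(v,j)$.

\begin{lemma}\label{lem:expander}
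\begin{enumerate}
\item If a nonempty set $X\subseteq V$ induces a subgraph of average degree at least $\tau D/2$, then $|X|\ge\tau N/4$.
\item Every $X_0\subseteq V$ is contained in a set $X$ with $|X|\le8|X_0|/\tau$ such that each vertex outside $X$ has fewer than $\tau D$ neighbors in $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the eigenvalue bound, the average degree induced by $X$ is at most $D(|X|/N+\tau/4)$. This gives the first claim. For the second, take $X=\emptyset$ if $X_0=\emptyset$, and $X=V$ if $|X_0|\ge\tau N/8$. Otherwise, repeatedly add a vertex with at least $\tau D$ neighbors in the current set. After $|X_0|$ additions we would have $2|X_0|<\tau N/4$ vertices spanning at least $\tau D|X_0|$ edges, contrary to the first claim. So the process stops before then.
\end{proof}

\subsection{Constraint Satisfaction Problems}

The \emph{value} of an assignment is the fraction of constraints that it satisfies. A family $(I(b))_{b\in\mathcal B}$ of CSP instances on common variables, with constraints indexed by a common set $[M]$, is \emph{local} if $M=O(N)$ and there are sets $J_v\subseteq[M]$, $v\in V$, with the following properties. Changing $b_v$ changes only constraints indexed by $J_v$, each $J_v$ has size $O(1)$, and each index lies in $O(1)$ of these sets.

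\begin{definition}[Affine Label Cover]
An \emph{affine Label Cover} instance consists of a regular bipartite multigraph between two copies of $V$, whose edges we call \emph{arcs}. Every vertex receives a label in $\Z_m^d$. An arc $\omega$ with left end $u$ and right end $w$ carries a matrix $\Pi_\omega\in\Z_m^{d\times d}$ and an \emph{offset} $o_\omega\in\Z_m^d$. It requires the labels $a$ of $u$ and $a'$ of $w$ to satisfy $a'=\Pi_\omega a+o_\omega$.

A \emph{fractional labeling} $p=(p_u)_{u\in V}$ gives each left vertex a distribution on labels. For a right vertex $w$, let $P_w$ be the law of $\Pi_\omega a+o_\omega$, where $\omega$ is a uniform arc at $w$ with left end $u$, and $a\sim p_u$. We define
\[
\val(p)=\E_{w\in V}\|P_w\|_\infty .
\]
The distance $\dH(p,p')$ is the number of $u$ with $p_u\ne p'_u$.
\end{definition}

If each $p_u$ is a point mass, then $\val(p)$ is the largest value of a labeling with these left labels.

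\section{Sensitivity Lower Bounds via Tanner Codes}\label{sec:core}

All our lower bounds follow from the next theorem. We write $\val_b$ for $\val$ in the instance $\Psi(b)$. The multiplier $c$ is needed only for groups other than $\Z_2$.

\begin{theorem}\label{thm:core}
For every $m\ge2$ and $\delta\in(0,1)$ there are constants $s,d,\Delta$ and $\eta>0$ such that, for all sufficiently large $N$, there is a local family $(\Psi(b))_{b\in\mathcal B}$ of satisfiable affine Label Cover instances with the following properties.
\begin{enumerate}
\item The instances share one $\Delta$-regular multigraph and the matrices $\Pi_\omega$. The offsets $o_\omega(b)$ are linear in $b$.
\item Let $c\in\Z_m$ be nonzero, and let $\mu=(\mu_b)$ be a family of distributions on fractional labelings with $\E_b\E_{p\sim\mu_b}\val_{cb}(p)\ge\delta$. Then $\Inst(\mu)\ge\eta N$.
\end{enumerate}
\end{theorem}

The proof has four stages. Section~\ref{sec:tanner} introduces the base system, and Section~\ref{sec:lists} shows that its list assignments are unstable. Section~\ref{sec:power} defines $\Psi(b)$, and Section~\ref{sec:decode} turns fractional labelings into list assignments.

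\subsection{A Nearly Square Tanner System}\label{sec:tanner}

Let $\Sigma=\Z_m^r$. A \emph{Tanner system} on $\Gamma$ consists of linear maps $H_v:\Sigma^{E(v)}\to\Z_m^s$ for $v\in V$. They define $H:\Sigma^E\to\mathcal B$ by $(Hx)_v=H_v(x|_{E(v)})$. Put $C_v=\ker H_v$. Given subgroups $W_v\le\Sigma^{E(v)}$, for each edge $e=vv'$ we write
\[
W_e=W_v|_e+W_{v'}|_e\le\Sigma,
\]
where $W_v|_e$ is the projection of $W_v$ to the coordinate $e$.

\begin{lemma}\label{lem:tanner}
For every integer $\ell\ge1$ and every $\gamma\in(0,1)$ there are $r,s$ such that, for all sufficiently large $N$, some Tanner system on $\Gamma$ has the following properties.
\begin{enumerate}
\item[(T1)] $H$ is surjective.
\item[(T2)] If each $W_v\le C_v$ is generated by at most $\ell+1$ elements, then $\E_v\log|W_v|\le\E_e\log|W_e|+\gamma$.
\item[(T3)] $2^D\,m^{2\ell D}\,m^{2\tau Dr}\le\gamma\,2^s$.
\end{enumerate}
\end{lemma}

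Random matrices with $s$ slightly below $Dr/2$ work. The calculation is in Appendix~\ref{app:tanner}. We fix such a system, and for every message $b$ we fix a solution $x^b$ of $Hx=b$.

\subsection{Rigidity of List Assignments}\label{sec:lists}

\begin{definition}
A \emph{list assignment} for $b$ is a family $A=(A_v)_{v\in V}$, where $A_v$ is a set of at most $\ell$ solutions $\sigma\in\Sigma^{E(v)}$ of $H_v\sigma=b_v$. An edge $e=vv'$ is \emph{consistent} if $A_v|_e=A_{v'}|_e$. Let $\inc(A)$ be the fraction of edges that are inconsistent, and let $\dens(A)$ be the fraction of vertices with $A_v\ne\emptyset$.
\end{definition}

Given $b$ and $A$, let $W_v\le C_v$ be generated by the vectors $\sigma-x^b|_{E(v)}$ with $\sigma\in A_v$. Call $v$ \emph{loose} if some $\sigma\in C_v\setminus W_v$ satisfies $\sigma_e\in W_e$ for all but at most $3\tau D$ edges $e\in E(v)$.

\begin{lemma}\label{lem:exceptional}
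There is a constant $C_1\ge1$, depending only on $m$, such that for all $b$ and $A$ there is a set $X(b,A)\subseteq V$ of size at most $C_1(\gamma+\ell\,\inc(A))N$ with the following property. Every vertex outside $X(b,A)$ is not loose, is incident only to consistent edges, and has fewer than $\tau D$ neighbors in $X(b,A)$.
\end{lemma}
\begin{proof}
If $e=vv'$ is consistent, then $W_e=W_v|_e=W_{v'}|_e$, so $\log|W_e|\le\frac12(\log|W_v|+\log|W_{v'}|)$. For any edge we have $|W_e|\le|W_v||W_{v'}|$, so the same inequality holds after adding $\ell\log m$ to the right side. Hence
\begin{equation}\label{eq:closed}
\E_e\log|W_e|\le\E_v\log|W_v|+\inc(A)\,\ell\log m.
\end{equation}

At each loose vertex $v$ choose a witness $\sigma^v$ and let $W'_v$ be generated by $W_v$ and $\sigma^v$. Elsewhere put $W'_v=W_v$. Write $h_v=\log(|W'_v|/|W_v|)$, so that $h_v\ge1$ at loose vertices. The order of $\sigma^v_e$ modulo $W_e$ divides the order of $\sigma^v$ modulo $W_v$, which is $2^{h_v}$. Therefore adding $\sigma^v$ increases $\log|W_e|$ by at most $h_v$, and it does so on at most $3\tau D$ edges. As $|E|=DN/2$,
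\[
\E_e\log|W'_e|\le\E_e\log|W_e|+6\tau\E_vh_v .
\]
Applying (T2) to $(W'_v)$ and using \eqref{eq:closed}, we get $(1-6\tau)\E_vh_v\le\gamma+\inc(A)\,\ell\log m$. Since $6\tau\le1/2$, the fraction of loose vertices is at most twice the right side. At most $D\,\inc(A)N$ vertices are incident to an inconsistent edge. Apply Lemma~\ref{lem:expander}(2) to the union of these two sets of vertices.
\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigid}
For every message $b$, list assignment $A$ for $b$, and vertex $w$, there is a set $Z(b,A,w)\subseteq\Z_m^s$ of size at most $\gamma2^s$ with the following property. Suppose that $b'$ agrees with $b$ outside $w$, and that $A'$ is a list assignment for $b'$ with
\[
\dH(A,A')<\tau N/4,\qquad w\notin X(b,A)\cup X(b',A'),\qquad A'_w\ne\emptyset .
\]
Then $b'_w\in Z(b,A,w)$.
\end{lemma}
\begin{proof}
Write $x=x^b$. All subgroups below are those defined by $b$ and $A$. Let $Z(b,A,w)$ consist of the vectors $H_w\sigma$, where $\sigma\in\Sigma^{E(w)}$ satisfies $\sigma_e-x_e\in W_e$ for all but at most $2\tau D$ edges $e\in E(w)$. Since $|W_e|\le m^{2\ell}$, this set has size at most $2^Dm^{2\ell D}m^{2\tau Dr}\le\gamma2^s$.

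Put $X=X(b,A)\cup X(b',A')$. A vertex outside $X$ has fewer than $2\tau D$ neighbors in $X$. Let $Y$ be the set of $v\notin X\cup\{w\}$ for which some $\sigma\in A'_v$ has $\sigma-x|_{E(v)}\notin W_v$. Each $v\in Y$ has $A'_v\ne A_v$, so $|Y|<\tau N/4$. We claim that
\begin{equation}\label{eq:neighbor}
v\notin X,\quad\sigma\in A'_v,\quad e=vv',\quad v'\notin X\cup Y\cup\{w\}
\qquad\Longrightarrow\qquad\sigma_e-x_e\in W_e .
\end{equation}
Indeed, $e$ is consistent in $A'$, so $\sigma_e=\sigma'_e$ for some $\sigma'\in A'_{v'}$. Moreover $\sigma'-x|_{E(v')}\in W_{v'}$, because $v'\notin X\cup Y\cup\{w\}$.

Let $v\in Y$, with witness $\sigma$. Since $b'_v=b_v$, the vector $\sigma-x|_{E(v)}$ lies in $C_v\setminus W_v$. As $v$ is not loose, $\sigma_e-x_e\notin W_e$ for more than $3\tau D$ edges at $v$. By \eqref{eq:neighbor}, more than $3\tau D-2\tau D-1\ge\tau D/2$ neighbors of $v$ lie in $Y$. Lemma~\ref{lem:expander}(1) now forces $Y=\emptyset$.

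Finally, take $\sigma\in A'_w$ and apply \eqref{eq:neighbor} with $v=w$. It shows that $b'_w=H_w\sigma\in Z(b,A,w)$.
\end{proof}

\begin{proposition}\label{prop:lists}
Let $c\in\Z_m$ be nonzero, and for each $b$ let $\nu_b$ be a distribution on list assignments for $cb$. Then, with expectations over uniform $b$ and $A\sim\nu_b$,
\[
\Inst(\nu)\ge\frac{\tau N}{4}\Bigl(\E\dens(A)-3C_1\bigl(\gamma+\ell\E\inc(A)\bigr)\Bigr).
\]
\end{proposition}
\begin{proof}
Draw $(b,w,b')$, and then draw $(A,A')$ from an optimal coupling of $\nu_b$ and $\nu_{b'}$. Given the triple, $A$ has law $\nu_b$. So $(b,A)$ is independent of $(w,b'_w)$. Symmetrically, $(b',A')$ is independent of $w$, and it has the same law as $(b,A)$.

It follows that $\Pr[A'_w\ne\emptyset]=\E\dens(A)$. It also follows that each of the events $w\in X(cb,A)$ and $w\in X(cb',A')$ has probability at most $C_1(\gamma+\ell\E\inc(A))$. Given $(b,A,w)$, the symbol $cb'_w$ is uniform on a set of size at least $2^s$, so it lies in $Z(cb,A,w)$ with probability at most $\gamma$. By Lemma~\ref{lem:rigid},
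\[
\Pr[\dH(A,A')\ge\tau N/4]\ge\E\dens(A)-2C_1\bigl(\gamma+\ell\E\inc(A)\bigr)-\gamma .
\]
Since $\Inst(\nu)=\E\dH(A,A')$, the claim follows.
\end{proof}

\subsection{The Label Cover Instances}\label{sec:power}

Given $m$ and $\delta$, choose
\begin{equation}\label{eq:params}
\ell=\lceil4/\delta^2\rceil,\qquad\gamma=\frac{\delta^2}{24C_1},\qquad
t\ \text{ an integer with }\ \frac{300\,C_1\ell}{\delta^4\sqrt t}\le\frac{\delta^2}{8}.
\end{equation}
Take the Tanner system of Lemma~\ref{lem:tanner} for these $\ell$ and $\gamma$, and put $d=rD(D+1)^{2t}$.

A \emph{lazy step} in $\Gamma$ is one of $2D$ equally likely choices, of which $D$ stay at the current vertex and the others move to its $D$ neighbors. For each $w\in V$ and each sequence of $t$ lazy steps from $w$, create an arc with right end $w$ whose left end is the endpoint $u$ of the walk. The transition matrix is symmetric, so this multigraph is $\Delta$-regular with $\Delta=(2D)^t$.

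Left labels encode local solutions. By (T1), the map $\Sigma^{E(u,2t)}\to(\Z_m^s)^{B(u,2t)}$ given by the maps $H_v$, $v\in B(u,2t)$, is surjective. Its target is a free module, so it has a linear right inverse $R_u$. Its kernel is generated by at most $d$ elements, so it is the image of a linear map $K_u:\Z_m^d\to\Sigma^{E(u,2t)}$. Thus, as $a$ ranges over $\Z_m^d$, the vector
\[
\sigma_u^b(a)=K_ua+R_u\bigl(b|_{B(u,2t)}\bigr)
\]
ranges over all solutions of the equations $H_v\sigma=b_v$, $v\in B(u,2t)$.

For each right vertex $w$, embed $\Sigma^{E(w,t)}$ in $\Z_m^d$ by padding with zeros. In $\Psi(b)$, an arc from $u$ to $w$ requires that the label of $w$ be the restriction of $\sigma_u^b(a)$ to $E(w,t)$, where $a$ is the label of $u$. This constraint is affine. Its matrix does not depend on $b$, and its offset is a linear function of $b|_{B(u,2t)}$. Hence the family is local. The restrictions of $x^b$ give a labeling that satisfies every arc.

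\subsection{From Fractional Labelings to Lists}\label{sec:decode}

Fix a message $b$ and a fractional labeling $p$. The \emph{opinion} of a vertex $u$ is the random vector $\sigma_u^b(a)$ with $a\sim p_u$. For $0\le j\le t$, let $Q_{v,j}$ be the law of the following vector: take $j$ lazy steps from $v$, and restrict the opinion of the endpoint to $E(v,j)$. In particular $Q_{w,t}$ is the distribution $P_w$ for $\Psi(b)$.

Choose $j\in\{0,\dots,t-1\}$ and $\theta\in[\delta^2/4,\delta^2/2]$ uniformly and independently, and set
\begin{equation}\label{eq:lists}
A_v=\bigl\{\sigma|_{E(v)}:Q_{v,j}(\sigma)\ge\theta\bigr\}.
\end{equation}
Each list has at most $4/\delta^2\le\ell$ elements, so $A$ is a list assignment for $b$.

\begin{lemma}\label{lem:decode}
We always have $\dens(A)\ge\val_b(p)^2-\delta^2/2$. Moreover, $\E_{j,\theta}\inc(A)\le100/(\delta^4\sqrt t)$.
\end{lemma}
\begin{proof}
Put $\Lambda_j=\E_v\|Q_{v,j}\|_2^2$.

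\smallskip\noindent\emph{Step 1: $\Lambda_j$ is nonincreasing.}
Let $j<t$ and $v'\in B(v,1)$. Define $Q^v_{v',j}$ by taking $j$ lazy steps from $v'$ and restricting the opinion of the endpoint $u$ to $E(v,j+1)$. This is possible because $B(v,j+1)\subseteq B(u,2j+2)\subseteq B(u,2t)$. Then $Q_{v',j}$ is a marginal of $Q^v_{v',j}$, and $Q_{v,j+1}$ is the average of $Q^v_{v',j}$ over a lazy step from $v$ to $v'$. Define
\[
g_j(v,v')=\Bigl(\|Q_{v',j}\|_2^2-\|Q^v_{v',j}\|_2^2\Bigr)+\|Q^v_{v',j}-Q_{v,j+1}\|_2^2 .
\]
Both summands are nonnegative, since passing to a marginal cannot decrease the $2$-norm. Let $v$ be uniform and let $v'$ be a lazy step from $v$. Then $v'$ is uniform, and expanding the last square gives
\begin{equation}\label{eq:drop}
\E g_j(v,v')=\Lambda_j-\Lambda_{j+1}.
\end{equation}

\smallskip\noindent\emph{Step 2: Density.}
We have $\|Q_{v,j}\|_2^2\le\|Q_{v,j}\|_\infty\le\delta^2/2+\mathbf 1[A_v\ne\emptyset]$. Hence $\dens(A)\ge\Lambda_j-\delta^2/2$, while
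\[
\Lambda_j\ge\Lambda_t\ge\E_w\|P_w\|_\infty^2\ge\val_b(p)^2 .
\]

\smallskip\noindent\emph{Step 3: Consistency.}
For $e\in E(v)$ and $y\in\Sigma$, let $\varphi^e_{v,j}(y)$ be the largest probability under $Q_{v,j}$ of a vector $\sigma$ with $\sigma_e=y$. Then
\[
A_v|_e=\{y:\varphi^e_{v,j}(y)\ge\theta\},\qquad\sum_y\varphi^e_{v,j}(y)\le1 .
\]
Let $v'\in B(v,1)$ and $e\in E(v)\cap E(v')$. Consider an atom of $Q_{v',j}$ of mass $\pi$, and let $\pi'$ be the largest mass of one of its extensions under $Q^v_{v',j}$. This atom contributes at least $\pi^2-\pi\pi'\ge(\pi-\pi')^2$ to the first summand of $g_j(v,v')$, and all other contributions are nonnegative. So $\pi-\pi'$ is at most the square root of that summand. The square root of the second summand bounds $\|Q^v_{v',j}-Q_{v,j+1}\|_\infty$. Therefore
\[
\|\varphi^e_{v',j}-\varphi^e_{v,j+1}\|_\infty\le\sqrt{2g_j(v,v')} .
\]
For an edge $e=vv'$, apply this to the pairs $(v,v)$ and $(v,v')$ to obtain
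\[
\|\varphi^e_{v,j}-\varphi^e_{v',j}\|_\infty^2\le4\bigl(g_j(v,v)+g_j(v,v')\bigr).
\]
By \eqref{eq:drop}, the mean of the right side over a uniform directed edge is $8(\Lambda_j-\Lambda_{j+1})$. Averaging over $j$ as well, the sum telescopes, and so $\E_{j,e}\|\varphi^e_{v,j}-\varphi^e_{v',j}\|_\infty\le\sqrt{8/t}$.

The edge $e$ is inconsistent only if $\theta$ separates $\varphi^e_{v,j}(y)$ from $\varphi^e_{v',j}(y)$ for some $y$. There are at most $8/\delta^2$ symbols $y$ for which one of these numbers reaches $\delta^2/4$. Each of them is separated with probability at most $(4/\delta^2)\|\varphi^e_{v,j}-\varphi^e_{v',j}\|_\infty$. Hence $\E\inc(A)\le32\delta^{-4}\sqrt{8/t}\le100/(\delta^4\sqrt t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Only the second property remains. Let $\nu_b$ be the law of the list assignment \eqref{eq:lists} built from the message $cb$ and $p\sim\mu_b$. By Lemma~\ref{lem:decode} and Jensen's inequality, $\E\dens(A)\ge\delta^2/2$. By the same lemma and \eqref{eq:params}, $3C_1(\gamma+\ell\E\inc(A))\le\delta^2/4$. Proposition~\ref{prop:lists} gives $\Inst(\nu)\ge\tau\delta^2N/16$.

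For fixed $j$ and $\theta$, the list $A_v$ depends only on $p|_{B(v,t)}$ and $b|_{B(v,3t)}$. So \eqref{eq:transfer} applies with $C=(D+1)^{3t}$, and
\[
\Inst(\mu)\ge\frac{\tau\delta^2N}{16(D+1)^{3t}}-1 .
\]
This is at least $\eta N$ for a constant $\eta>0$ and all large $N$.
\end{proof}

\section{Sensitivity Lower Bounds for CSPs}\label{sec:csp}

We first pass from instability to average sensitivity. We then encode $\Psi(b)$ by linear equations.

\subsection{Average Sensitivity and Label Cover}

\begin{lemma}\label{lem:deletion}
Let $(I(b))_{b\in\mathcal B}$ be a local family of satisfiable instances, and let $0\le\rho<\rho+\eps\le1$. Suppose that $\Inst(\mu)\ge\eta N$ whenever, for every $b$, an assignment drawn from $\mu_b$ has expected value at least $\rho+\eps/2$ on $I(b)$. Then every algorithm $\mathcal A$ that is $(\rho+\eps)$-approximate on satisfiable instances has average sensitivity $\Omega(N)$ on an instance obtained from some $I(b)$ by deleting constraints.
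\end{lemma}
\begin{proof}
For $S\subseteq[M]$, let $I(b,S)$ be the satisfiable instance formed by the constraints indexed by $S$. Let $\bar s$ be the largest average sensitivity of $\mathcal A$ on these instances, and put
\[
F(b,S,i)=\EMD\bigl(\mathcal A(I(b,S)),\mathcal A(I(b,S\setminus\{i\}))\bigr).
\]
This vanishes for $i\notin S$, so $\sum_iF(b,S,i)\le M\bar s$.

Let $S$ omit each index independently with probability $\kappa=\eps/2$, and let $\mu_b$ be the law of $\mathcal A(I(b,S))$. Its expected value on $I(b)$ is at least $(\rho+\eps)(1-\kappa)\ge\rho+\eps/2$. Hence $\Inst(\mu)\ge\eta N$.

Let $L=O(1)$ bound both the size of each $J_w$ and the number of these sets containing a given index. Write $J_w=\{i_1,i_2,\dots\}$ and delete these constraints one at a time. The set $S\setminus\{i_1,\dots,i_{j-1}\}$ has the law of $S$ conditioned on an event of probability at least $\kappa^L$. Therefore
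\[
\E_S\EMD\bigl(\mathcal A(I(b,S)),\mathcal A(I(b,S\setminus J_w))\bigr)\le\kappa^{-L}\sum_{i\in J_w}\E_SF(b,S,i).
\]
If $b$ and $b'$ differ only at $w$, then $I(b,S\setminus J_w)=I(b',S\setminus J_w)$. Convexity and the triangle inequality now give $\Inst(\mu)\le2L\kappa^{-L}M\bar s/N=O(\bar s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc-intro}]
Take the family of Theorem~\ref{thm:core} with $m=2$, $N=n$, and $\delta/2$ in place of $\delta$. Replacing each left label by a point mass turns a labeling into a fractional labeling whose $\val$ is at least the value of the labeling. This map does not increase distances. So Lemma~\ref{lem:deletion} applies with $\rho=0$ and $\eps=\delta$.
\end{proof}

\subsection{Hadamard Codes and Linear Equations}\label{sec:hadamard}

Let $m=|G|$, and let $(\Psi(b))$ be a family from Theorem~\ref{thm:core}. For $a\in\Z_m^d$ and $f\in G^d$ write $\inner af=\sum_ia_if_i\in G$. The instance $I(b)$ has variables
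\[
x_{u,f},\qquad y_{\omega,f},\qquad z_{w,g},\qquad y'_{\omega,i},
\]
for left vertices $u$, arcs $\omega$, right vertices $w$, vectors $f,g\in G^d$, and $4\le i\le q$. For every arc $\omega$ from $u$ to $w$ and all $f,g\in G^d$, it has the equation
\begin{equation}\label{eq:lin}
x_{u,\,f+\Pi_\omega^{\mathsf T}g}+y_{\omega,f}+z_{w,g}+\sum_{i=4}^qy'_{\omega,i}=-\inner{o_\omega(b)}{g}.
\end{equation}
Each equation has $q$ distinct variables, and no two equations have the same set of variables. There are $\Theta(N)$ variables, each occurring $O(1)$ times, and the family $(I(b))$ is local. If labels $(a_u)$ and $(a'_w)$ satisfy $\Psi(b)$, then
\[
x_{u,f}=\inner{a_u}f,\qquad y_{\omega,f}=-\inner{a_u}f,\qquad z_{w,g}=-\inner{a'_w}g,\qquad y'_{\omega,i}=0
\]
is a solution of $I(b)$.

Write the character group $\widehat G$ additively, and identify $\xi\in\widehat G^d$ with the character $f\mapsto\prod_i\xi_i(f_i)$ of $G^d$. For each nontrivial $\chi\in\widehat G$, fix a homomorphism $\psi_\chi:\widehat G\to\Z_m$ with $c_\chi:=\psi_\chi(\chi)\ne0$. One exists because $\widehat G$ embeds in a power of $\Z_m$.

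Given an assignment $\alpha$, put $\Phi_u(f)=\chi(\alpha(x_{u,f}))$. By Parseval's identity, the numbers $|\widehat\Phi_u(\xi)|^2$ form a probability distribution on $\widehat G^d$. Define the fractional labeling $p(\alpha,\chi)$ by drawing $\xi$ from this distribution and giving $u$ the label $(\psi_\chi(\xi_1),\dots,\psi_\chi(\xi_d))$. The distribution at $u$ depends only on the variables $x_{u,f}$, so
\begin{equation}\label{eq:fourier-lip}
\dH\bigl(p(\alpha,\chi),p(\alpha',\chi)\bigr)\le\dH(\alpha,\alpha').
\end{equation}

\begin{lemma}\label{lem:fourier}
Fix $b$, $\alpha$, a nontrivial $\chi$, and a right vertex $w$. Let $P_w$ be the distribution defined by $p(\alpha,\chi)$ in $\Psi(c_\chi b)$. Let $F$ and $F_\omega$, for the arcs $\omega$ at $w$, be functions $G^d\to\mathbb C$ bounded by $1$ in absolute value. Then
\[
\Bigl|\E_{\omega,f,g}\Phi_u(f+\Pi_\omega^{\mathsf T}g)\,\chi(\inner{o_\omega(b)}g)\,F_\omega(f)\,F(g)\Bigr|\le\|P_w\|_\infty^{1/2},
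\]
where $\omega$ is a uniform arc at $w$, $u$ is its left end, and $f,g\in G^d$ are uniform.
\end{lemma}
\begin{proof}
For $\xi\in\widehat G^d$ put $T_\omega(\xi)=\Pi_\omega\xi+o_\omega(b)\chi\in\widehat G^d$. Then $\xi(\Pi_\omega^{\mathsf T}g)\,\chi(\inner{o_\omega(b)}g)=T_\omega(\xi)(g)$. Expanding $\Phi_u$, the expectation equals
\[
\E_\omega\sum_\xi\widehat\Phi_u(\xi)\,\widehat F_\omega(-\xi)\,\widehat F(-T_\omega(\xi)).
\]
Let $\widetilde P$ be the law of $T_\omega(\xi)$ when $\xi\sim|\widehat\Phi_u|^2$. By Cauchy--Schwarz and Parseval, the squared absolute value of the expectation is at most
\[
\E_\omega\sum_\xi|\widehat\Phi_u(\xi)|^2\,|\widehat F(-T_\omega(\xi))|^2=\sum_{\xi'}\widetilde P(\xi')\,|\widehat F(-\xi')|^2\le\|\widetilde P\|_\infty .
\]
Since the offsets are linear, applying $\psi_\chi$ coordinatewise sends $T_\omega(\xi)$ to $\Pi_\omega\psi_\chi(\xi)+o_\omega(c_\chi b)$. So $P_w$ is an image of $\widetilde P$, and $\|\widetilde P\|_\infty\le\|P_w\|_\infty$.
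\end{proof}

\begin{proposition}\label{prop:lin}
Let $\eps\in(0,1)$, and build $I(b)$ from Theorem~\ref{thm:core} with $\delta=\eps^2$. If, for every $b$, an assignment drawn from $\mu_b$ has expected value at least $1/|G|+\eps$ on $I(b)$, then $\Inst(\mu)\ge\eta N$.
\end{proposition}
\begin{proof}
The indicator that an equation holds is the average over $\chi\in\widehat G$ of $\chi$ evaluated at the difference of its two sides. For nontrivial $\chi$, apply Lemma~\ref{lem:fourier} with $F(g)=\chi(\alpha(z_{w,g}))$ and $F_\omega(f)=\chi(\alpha(y_{\omega,f})+\sum_i\alpha(y'_{\omega,i}))$. Averaging over $w$, the value of $\alpha$ on $I(b)$ is at most
\[
\frac1m+\frac1m\sum_{\chi\ne0}\val_{c_\chi b}\bigl(p(\alpha,\chi)\bigr)^{1/2}.
\]
Take expectations over $b$ and $\alpha\sim\mu_b$. For some fixed $\chi$ the corresponding square root has mean at least $\eps$, and thus $\E\val_{c_\chi b}(p(\alpha,\chi))\ge\eps^2$. Now use Theorem~\ref{thm:core} and \eqref{eq:fourier-lip}.
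\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $1/|G|+\eps\le1$. Use Proposition~\ref{prop:lin} with $\eps/2$ in place of $\eps$. Take the largest $N$ for which $I(b)$ has at most $n$ variables, so that $N=\Theta(n)$, and add unused variables to reach exactly $n$. Ignoring these variables does not increase distances. Lemma~\ref{lem:deletion} with $\rho=1/|G|$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sat}]
Take $G=\Z_2$ and replace each equation by the $2^{q-1}$ clauses that exclude its violating assignments. This gives a local family of satisfiable formulas. An assignment of value $\rho'$ on the equations has value $1-2^{1-q}(1-\rho')$ on the clauses. So value at least $1-2^{-q}+\eps/2$ on the clauses implies value at least $1/2+\eps$ on the equations. Apply Proposition~\ref{prop:lin} and Lemma~\ref{lem:deletion} as before.
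\end{proof}

\section{Maximum Clique}\label{sec:clique}

\subsection{Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:clique}(1)]
Keep each vertex independently with probability $\pi=\min\{1,8n^{-\eps}\ln n\}$, and output the lexicographically first maximum clique among the kept vertices. The output is optimal if $\pi=1$, so assume $\pi<1$. If $n^{-\eps}\OPT\le1$, one kept vertex suffices, and none is kept with probability at most $e^{-\pi n}\le1/n$. Otherwise, the number of kept vertices in a fixed maximum clique has mean $\pi\OPT\ge8\ln n$. By the Chernoff bound it is at least $\pi\OPT/2\ge n^{-\eps}\OPT$ with probability at least $1-1/n$.

Use the same sample before and after deleting an edge. The outputs differ only if both endpoints are kept, and then by at most the size of the sample. So the sensitivity is at most $\pi^2(2+\pi n)=O(n^{1-3\eps}\log^3n)$.
\end{proof}

\subsection{Lower Bound}

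We combine the graph test of~\cite{ST}, analyzed as in~\cite{HW}, with the FGLSS reduction~\cite{FGLSS} and Zuckerman's randomized repetition~\cite{Zuc}. Fix an integer $k\ge2$, and put
\[
\beta=2^{1-k^2},\qquad\zeta=\frac{2k}{k^2-1},\qquad\text{so that}\qquad4^k=\beta^{-\zeta}.
\]
We take $k$ large enough that $\eps(1+\zeta)<1$. Let $I(b)$ be the system \eqref{eq:lin} for $G=\Z_2$ and $q=3$, built with $\delta=2^{-2k^2-1}$. Write $p(\alpha)$ for $p(\alpha,\chi)$, where $\chi$ is the nontrivial character, and let $n_0$ be the number of variables.

A \emph{test} is specified by a right vertex $w$, vectors $g_1,\dots,g_k$, arcs $\omega_1,\dots,\omega_k$ at $w$, and vectors $f_1,\dots,f_k$. It accepts if all $k^2$ equations indexed by $(\omega_j,f_j,g_i)$ hold. The number $M$ of tests is a constant multiple of $N$, as is $n_0$. Each variable occurs in $O(1)$ tests, and each symbol of $b$ affects $O(1)$ tests.

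\begin{lemma}\label{lem:graph-test}
If at least $\beta M$ tests accept $\alpha$, then $\val_b(p(\alpha))\ge2\delta$.
\end{lemma}
\begin{proof}
Let $s_{ij}=1$ if the equation $(\omega_j,f_j,g_i)$ holds, and $s_{ij}=-1$ otherwise. A random test accepts with probability $2^{-k^2}\sum_{S\subseteq[k]^2}\E\prod_{(i,j)\in S}s_{ij}$. For nonempty $S$, pick $(i,j)\in S$ and condition on everything except $g_i$ and $(\omega_j,f_j)$. Each factor other than $s_{ij}$ is then a function of $g_i$ alone or of $(\omega_j,f_j)$ alone. By Lemma~\ref{lem:fourier}, the conditional expectation of the product is at most $\|P_w\|_\infty^{1/2}$. Hence $\beta\le2^{-k^2}+\val_b(p(\alpha))^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}(2)]
Let $h=O(\log n)$ be the least integer with $\beta^{-h}\ge(6+n_0/M)\,n^\eps$, and put $L=\beta^{-h}M$. Choose the largest $N$ with $4^{kh}L\le n$. Then
\[
4^{kh}\beta^{-h}=\Theta(n^{\eps(1+\zeta)}),\qquad N=\Theta(n^{1-\eps(1+\zeta)}).
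\]

\smallskip\noindent\emph{Step 1: Tuples of tests.}
There is a sequence of $L$ tuples, each consisting of $h$ tests, such that
\begin{enumerate}
\item[(a)] for every set of fewer than $\beta M$ tests, fewer than $6M$ tuples lie entirely in that set;
\item[(b)] every test occurs in at most $6h\beta^{-h}$ tuples.
\end{enumerate}
Indeed, choose all entries uniformly and independently. The counts in (a) and (b) are binomial, with means at most $M$ and $h\beta^{-h}$. A binomial variable reaches a number $R$ that is at least six times its mean with probability at most $2^{-R}$. A union bound over $2^M$ sets and $M$ tests gives both properties for large $n$.

\smallskip\noindent\emph{Step 2: The graph.}
The graph $\mathcal G(b)$ has $4^{kh}$ vertices for each tuple. Such a vertex specifies, for each test in its tuple, $2k$ bits for the variables $z_{w,g_i}$ and $y_{\omega_j,f_j}$. Each equation of the test then forces a bit for its $x$-variable. We say that the vertex \emph{claims} all these values. It is \emph{contradictory} if it claims both values for some variable. Two vertices are adjacent unless they belong to the same tuple, or one claims $0$ and the other claims $1$ for the same variable. Add isolated vertices without claims to reach exactly $n$ vertices. A solution of $I(b)$ gives a clique of size $L$.

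\smallskip\noindent\emph{Step 3: Decoding.}
For a clique $Q$, let $\alpha_b(Q)$ set a variable to $1$ exactly when some vertex of $Q$ claims $1$ for it. A variable on which a vertex of $Q$ contradicts itself is claimed by no other vertex of $Q$. So $Q$ has at most $n_0$ contradictory vertices. The claims of all other vertices of $Q$ agree with $\alpha_b(Q)$.

If $|Q|\ge n^{-\eps}L$, then $|Q|\ge6M+n_0$, so at least $6M$ tuples consist of tests that accept $\alpha_b(Q)$. By (a) and Lemma~\ref{lem:graph-test}, $\val_b(p(\alpha_b(Q)))\ge2\delta$. Let $\mu_b$ be the output law of the given algorithm on $\mathcal G(b)$. It produces such a clique with probability at least $1/2$, so the expected $\val_b$ is at least $\delta$. For neighbors $b,b'$ we have $\dH(\alpha_b(Q),\alpha_{b'}(Q'))\le O(h)\,\dH(Q,Q')+O(1)$. Theorem~\ref{thm:core}, \eqref{eq:fourier-lip} and \eqref{eq:transfer} give $\Inst(\mu)=\Omega(N/h)$.

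\smallskip\noindent\emph{Step 4: Counting changed edges.}
Let $b,b'$ be neighbors. By (b), only $O(h\beta^{-h}4^{kh})$ vertices change their claims. Each of them shares a variable with $O(h^2\beta^{-h}4^{kh})$ vertices. So $\mathcal G(b)$ and $\mathcal G(b')$ differ in $O(h^3n^{2\eps(1+\zeta)})$ edges. Delete these edges one at a time from each graph until reaching their intersection. By the triangle inequality, the sensitivity is at least
\[
\Omega\Bigl(\frac{N}{h^4\,n^{2\eps(1+\zeta)}}\Bigr)=\Omega\Bigl(\frac{n^{1-3\eps(1+\zeta)}}{\log^4n}\Bigr).
\]
Since $\zeta\to0$ as $k\to\infty$, the theorem follows.
\end{proof}

\section{Maximum $k$-Coverage}\label{sec:coverage}

We use Feige's partition systems~\cite{Fei}.

\begin{proof}[Proof of Theorem~\ref{thm:coverage}]
We may assume that $\eps\le1/e$. Take the family $\Psi(b)$ with $m=2$, $N=k$ and $\delta=\eps^4/81$. The elements are the pairs $(w,z)$, where $w$ is a right vertex and $z$ maps $\Z_2^d$ to the set of arcs at $w$. For each left vertex $u$ and label $a$, the set $S_{u,a}$ contains $(w,z)$ if $z(\Pi_\omega a+o_\omega(b))=\omega$ for some arc $\omega$ from $u$ to $w$. If $(a_u)$ and $(a'_w)$ satisfy $\Psi(b)$, then the $k$ sets $S_{u,a_u}$ cover everything: the element $(w,z)$ is covered by the set chosen at the left end of the arc $z(a'_w)$.

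Consider any choice of at most $k$ sets, and let $L_u$ be the set of labels $a$ for which $S_{u,a}$ is chosen. Let $p_u$ be uniform on $L_u$, or the point mass at $0$ if $L_u$ is empty. The map from choices to fractional labelings does not increase distances. Let $n_w(y)$ be the fraction of arcs $\omega$ at $w$ with $y\in\Pi_\omega L_u+o_\omega(b)$, where $u$ is the left end of $\omega$. Put $\lambda_w=\sum_yn_w(y)$. By regularity, $\E_w\lambda_w\le1$.

The fraction of uncovered elements at $w$ is $\prod_y(1-n_w(y))$. Put $\zeta=\eps/3$. If $\|n_w\|_\infty\le\zeta$, this product is at least $e^{-(1+\zeta)\lambda_w}\ge e^{-\lambda_w}-\zeta$. So in all cases it is at least $e^{-\lambda_w}-\zeta-\|n_w\|_\infty/\zeta$. With $R=9/\eps^2$, we have
\[
n_w(y)\le\Pr_\omega[|L_u|>R]+R\,P_w(y),\qquad\text{and hence}\qquad\E_w\|n_w\|_\infty\le\frac1R+R\,\val_b(p).
\]
By Jensen's inequality, the covered fraction is at most
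\[
1-\frac1e+\frac{2\eps}{3}+\frac{27}{\eps^3}\,\val_b(p).
\]
An algorithm with ratio $1-1/e+\eps$ therefore yields $\E\val_b(p)\ge\delta$. By Theorem~\ref{thm:core}, its outputs have instability at least $\eta k$.

For neighbors $b,b'$, the two instances differ only in the memberships of $O(1)$ elements. Deleting these elements one at a time leads to a common instance, and every instance along the way can be covered by $k$ sets. For some pair of neighbors, one of these $O(1)$ deletions moves the output by $\Omega(k)$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:tanner}}\label{app:tanner}

Put $L=\ell+1$ and $C_0=3+3L^2D\log m$. Fix a rational number $\xi\in(0,1/2]$ with $\xi L\log m\le\gamma/2$. Let $r$ be a large integer for which $s=(1-\xi)Dr/2$ is an integer. All lower bounds on $r$ below are independent of $N$. Since $s\ge Dr/4$ and $m^{2\tau Dr}=2^{Dr/8}$, property (T3) holds for large $r$. Choose the matrices $H_v\in\Z_m^{s\times Dr}$ uniformly and independently.

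\paragraph{The counting inequality.}
Consider families of subgroups $W_v\le\Sigma^{E(v)}$, each generated by at most $L$ elements. Call such a family \emph{bad} if
\[
s\sum_v\log|W_v|>r\sum_e\log|W_e|+C_0N .
\]
A homomorphism from a subgroup of $\Z_m^{Dr}$ to $\Z_m$ always extends to the whole group. So a uniform row of $H_v$ restricts to a uniform element of $\Hom(W_v,\Z_m)$, which is a group of order $|W_v|$. Hence a fixed bad family satisfies $W_v\le C_v$ for all $v$ with probability
\[
\prod_v|W_v|^{-s}\le2^{-C_0N}\prod_e|W_e|^{-r}.
\]
Each $W_e$ is generated by at most $2L$ elements, and thus has order at most $m^{2L}$. Given the groups $W_e$, the generators of $W_v$ lie in $\prod_{e\in E(v)}W_e$, so there are at most $m^{2L^2DN}$ families $(W_v)$. A subgroup $W\le\Sigma$ generated by $2L$ elements is a sum of $2L$ cyclic groups whose orders divide $m$, so there are at most $m^{2L}$ isomorphism types. Each type occurs at most $|\Hom(W,\Sigma)|=|W|^r$ times. Therefore $\sum_W|W|^{-r}\le m^{2L}$. The probability that some bad family satisfies $W_v\le C_v$ for all $v$ is thus at most
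\[
2^{-C_0N}\,m^{2L^2DN}\,(m^{2L})^{DN/2}\le2^{-3N}.
\]
If there is no such family, then dividing by $rDN/2$ gives, for all families as in (T2),
\[
(1-\xi)\E_v\log|W_v|\le\E_e\log|W_e|+\frac{2C_0}{rD}.
\]
Since $\log|W_v|\le L\log m$, this implies (T2) once $2C_0/(rD)\le\gamma/2$.

\paragraph{Surjectivity.}
Call $H_v$ \emph{good} if, for every prime $p\mid m$ and every nonzero $y\in\Z_p^s$, the vector $y^{\mathsf T}H_v\bmod p$ is nonzero on more than $D/4$ of its $D$ edge blocks. For large $r$, the probability that $H_v$ is not good is at most
\[
\sum_{p\mid m}p^s\,2^D\,p^{-3Dr/4}\le(\log m)\,2^{D-Dr/4}\le\frac12 .
\]
So all $H_v$ are good with probability at least $2^{-N}$.

If $H$ is not surjective, then its cokernel has a quotient $\Z_p$ for some prime $p\mid m$. In other words, there is a nonzero $y\in(\Z_p^s)^V$ with $y^{\mathsf T}H\equiv0\pmod p$. Let $X=\{v:y_v\ne0\}$. A nonzero block of $y_v^{\mathsf T}H_v$ must be cancelled at the other endpoint of its edge. So if all $H_v$ are good, every vertex of $X$ has more than $D/4$ neighbors in $X$, and $|X|\ge\tau N/4$ by Lemma~\ref{lem:expander}(1).

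Now fix $p$ and a vector $y$ with support $X$. At least $D|X|/2$ edges meet $X$, and the blocks of $y^{\mathsf T}H\bmod p$ on these edges are uniform and independent. Hence the probability that $y^{\mathsf T}H\equiv0\pmod p$ for some $p$ and some $y$ with support of size at least $\tau N/4$ is at most
\[
\sum_{p\mid m}\ \sum_{|X|\ge\tau N/4}p^{(s-Dr/2)|X|}\le(\log m)\,2^N\,2^{-\xi\tau DrN/8}\le2^{-3N}
\]
for large $r$.

Since $2^{-N}>2\cdot2^{-3N}$, some choice of the matrices makes every $H_v$ good and avoids both events of probability at most $2^{-3N}$. This choice satisfies (T1) and (T2). \qed

\end{document}
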